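\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}{Property}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\In}{\operatorname{In}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\up}{^{\uparrow}}

\title{On Recognizing Wheeler Graphs:\\ Hardness on Oriented Paths and Subexponential Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wheeler graphs are edge labeled directed graphs that can be indexed in the manner of the Burrows--Wheeler transform. Gibney and Thankachan [ESA 2019] proved that recognizing them is NP-complete for alphabets of size $\sigma\ge2$, and gave a $2^{e\log\sigma+O(n+e)}$ time algorithm for graphs with $n$ vertices and $e$ edges. Hashimoto [2026] extended the hardness to $d$-NFAs for all $d\ge3$. We strengthen both the hardness and the algorithm.
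\begin{itemize}
\item Recognition is NP-complete for $\sigma=2$ even when the underlying undirected graph is a \emph{path} and no vertex has two outbound edges with the same label.
\item Every graph can be tested in time $2^{O(n\log\sigma/\log n)}$ and polynomial space. This is $2^{O(n/\log n)}$ for a fixed alphabet and $2^{O(n)}$ for any alphabet.
\item Every $d$-NFA can be tested in time $2^{O(\min\{\sqrt{dn},\;n\log\sigma/\log n\})}$.
\item Our reductions match these exponents for all $2\le\sigma\le n$ and $3\le d\le n$: up to a constant factor, an instance with $n$ vertices can encode any 3-SAT formula with that many clauses.
\end{itemize}
\end{abstract}

\section{Introduction}

The Burrows--Wheeler transform~\cite{BW} and the FM-index~\cite{FM} were designed for a single string, and were later adapted to trees~\cite{XBW}, de Bruijn graphs and automata. Gagie, Manzini and Sir\'en~\cite{GMS} observed that many of these adaptations rest on one kind of vertex ordering, and named the graphs that admit it Wheeler graphs (see~\cite{survey} for a survey). To index a given graph in this way, one must first find the ordering.

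Gibney and Thankachan~\cite{GT} proved that deciding whether the ordering exists is NP-complete for every alphabet size $\sigma\ge2$. Their result holds for DAGs, and for $d$-NFAs with $d\ge5$. Alanko {\it et al.}~\cite{ADPP} gave a polynomial time algorithm for $d\le2$, and Hashimoto~\cite{Has} recently proved hardness for $d\ge3$. These reductions copy an entire layer of vertices for each constraint, so they have quadratic size. On the algorithmic side, partition refinement determines part of the ordering in polynomial time~\cite{ADPP2,Becker}, and SMT solvers can often complete it in practice~\cite{WGT}. The best worst case bounds that we know of are the $2^{e\log\sigma+O(n+e)}$ of~\cite{GT} and the trivial $n!\,n^{O(1)}$.

Two questions remain. The first, raised in~\cite{GT}, is \emph{which graph classes or parameters make recognition tractable}. The second is \emph{how much time recognition takes}. We show that the problem is already hard on the simplest connected graphs, and we give algorithms and reductions whose exponents meet.

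\subsection{Wheeler Graphs}

We write $(u,v,k)$ for an edge from $u$ to $v$ with label $k\in[\sigma]=\{1,\dots,\sigma\}$. A \emph{source} is a vertex of in-degree zero. Logarithms without a base are binary.

\begin{definition}[\cite{GMS}]
An ordering of the vertices is \emph{proper} if the sources come first and any two edges $(u,v,k)$ and $(u',v',k')$ satisfy
\begin{itemize}
\item[(i)] $k<k'\implies v<v'$;
\item[(ii)] $k=k'$ and $u<u'\implies v\le v'$.
\end{itemize}
A \emph{Wheeler graph} is a graph with a proper ordering.
\end{definition}

We assume that all edges entering a vertex $v$ have the same label $\lambda(v)$, since otherwise Axiom~(i) fails. For a source put $\lambda(v)=0$. Let $\In(v)$ be the set of in-neighbors of $v$. The axioms can be restated as follows.

\begin{property}\label{p:in}
An ordering is proper iff it is sorted by $\lambda$ and $\max\In(v)\le\min\In(v')$ for all $v<v'$ with $\lambda(v)=\lambda(v')\ne0$.
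\end{property}

Choose a \emph{parent} $p(v)\in\In(v)$ for each non-source $v$, and put $p(v)=v$ for each source.

\begin{property}\label{p:mono}
In a proper ordering, $v\le v'$ and $\lambda(v)=\lambda(v')$ imply $p(v)\le p(v')$.
\end{property}

Suppose that iterating $p$ leads from every vertex to a source. The edges from parents then form a spanning forest $F$. The \emph{string} of $v$ is the word spelled by the path of $F$ from a source to $v$. A \emph{sibling set} consists of all non-sources with a given parent and a given label. The \emph{co-lexicographic} order compares words from the last letter backwards, with a proper suffix coming first.

\begin{property}[cf.~\cite{XBW}]\label{p:forest}
Every choice of orderings for the sources and for the sibling sets extends to exactly one proper ordering of $F$. Vertices with different strings are ordered co-lexicographically. Two vertices with the same string are ordered like the first distinct vertices on their paths in $F$.
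\end{property}

Indeed, the stated rule is a lexicographic comparison, so it defines a total order, and this order satisfies the axioms on $F$. Repeated use of Property~\ref{p:mono} shows that the rule is forced.

\subsection{Problem Definitions}

\begin{problem}[Wheeler Graph Recognition]
Decide whether a given edge labeled directed graph $G=(V,E)$, with $n=|V|$ and $e=|E|$, has a proper ordering.
\end{problem}

A graph is an \emph{oriented path} if its underlying undirected graph is a path. It is \emph{deterministic} if no two edges leaving a vertex have the same label. It is a \emph{$d$-NFA} if it has one source, every vertex is reachable from that source, and at most $d$ edges with any one label leave each vertex. Unused labels can be discarded, so in running times we assume $2\le\sigma\le n$ and $d\le n$.

\subsection{Our Contribution}

\begin{itemize}
\item In Section~\ref{s:path} we prove NP-completeness for deterministic oriented paths with $\sigma=2$. Thus bounding the alphabet, degree, treewidth, bandwidth and non-determinism all at once does not help. In contrast, the case $\sigma=1$ is tractable~\cite{GT}, and a path with a single source is always a Wheeler graph by Property~\ref{p:forest}.
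\item In Section~\ref{s:nfahard} we give a reduction to $d$-NFAs that is quadratic only in the number of variables. It is nearly linear in the length of the formula and allows clauses of any width.
\item In Section~\ref{s:alg} and Appendix~\ref{a:cuts} we solve the general problem in time $2^{O(n\log\sigma/\log n)}$. The graph may have cycles and any number of sources.
\item In Section~\ref{s:nfaalg} we solve the problem on $d$-NFAs in time $2^{O(\sqrt{dn})}$, for any alphabet.
\item In Section~\ref{s:compare} we show that the reductions match the algorithms, and explain what this does and does not imply about optimality. None of our theorems assumes a complexity hypothesis.
\end{itemize}

\section{NP-completeness of Wheeler Graph Recognition on Oriented Paths}\label{s:path}

\begin{theorem}\label{t:path}
Wheeler Graph Recognition is NP-complete on deterministic oriented paths for every $\sigma\ge2$. Given $\sigma$ and a 3-SAT formula with $m$ clauses, one can construct in polynomial time such a path with $O(m(1+\log_\sigma m))$ vertices that is a Wheeler graph iff the formula is satisfiable.
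\end{theorem}

Membership in NP is clear. For hardness we encode an ordering problem in the order of the sources. A source of a path has at most two edges, so each element can take part in at most two gadgets.

\subsection{The Disjunctive Ordering Problem}

An instance consists of a set $T$ and constraints of the form $(x_1<y_1)\vee(x_2<y_2)$ on its elements. The question is whether some ordering of $T$ satisfies all constraints.

\begin{lemma}\label{l:disj}
A 3-SAT formula with $m$ clauses reduces to an instance with $O(m)$ elements and constraints.
\end{lemma}

\begin{proof}
Take an element $o$ and an element for each literal. For each variable $x$ add $(o<x)\vee(o<\bar x)$. For each clause $l_1\vee l_2\vee l_3$ take a new element $z$ and add
\[(l_1<z)\vee(l_2<z)\qquad\text{and}\qquad(z<o)\vee(l_3<o).\]
In a solution, the literals before $o$ contain no complementary pair and meet every clause. Conversely, given a satisfying assignment, list the true literals, then the elements $z$ for which $l_1$ or $l_2$ is true, then $o$, then the false literals, and then the other elements $z$.
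\end{proof}

\subsection{Reduction from Disjunctive Ordering to Wheeler Graph Recognition}

We first describe the gadgets abstractly. A \emph{port} is a pair $(x,j)$ of an element $x$ and a \emph{level} $j\in[4]$. A \emph{link} is a pair of ports, and a \emph{gadget} is a set of disjoint links. Given an ordering of the elements, sort the ports of a gadget by level and then by element. The gadget is \emph{satisfied} if the two ports of each link are consecutive.

We use three kinds of gadgets. Below, $j\in\{2,3\}$, and a letter with a tilde is a new element, called a \emph{companion}, created for that gadget.
\begin{itemize}
\item $\mathrm{Before}(Y,x,j)$ has the link $\{(x,j),(\tilde x,4)\}$ and the links $\{(y,j),(\tilde y,j)\}$ for $y\in Y$.
\item $\mathrm{After}(Y,x,j)$ has the link $\{(x,j),(\tilde x,1)\}$ and the links $\{(y,j),(\tilde y,j)\}$ for $y\in Y$.
\item $\mathrm{Apart}(a,b;a',b')$ has the links $\{(a,2),(b,2)\}$ and $\{(a',2),(b',2)\}$.
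\end{itemize}
The first gadget forces all of $Y$ to precede $x$, and the second forces all of $Y$ to follow $x$. These conditions are also sufficient if $\tilde y$ immediately follows $y$ for each $y\in Y$. The third gadget is satisfied iff one of $\{a,b\}$ and $\{a',b'\}$ entirely precedes the other.

Given a Disjunctive Ordering instance, create the following.
\begin{itemize}
\item For each constraint $(x_1<y_1)\vee(x_2<y_2)$ and each $i\in\{1,2\}$, create elements $a_i,b_i,r_i$ and the gadget $\mathrm{After}(\{b_i\},r_i,3)$. Also create $\mathrm{Apart}(a_2,b_1;a_1,b_2)$.
\item For each $x\in T$, create $\mathrm{Before}(A_x,x,3)$ and $\mathrm{After}(R_x,x,2)$. Here $A_x$ consists of the elements $a_i$ with $y_i=x$, and $R_x$ of the elements $r_i$ with $x_i=x$, over all constraints.
\end{itemize}

\begin{lemma}\label{l:gadgets}
All gadgets can be satisfied simultaneously iff the instance has a solution.
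\end{lemma}

\begin{proof}
The gadgets force $x_i<r_i<b_i$ and $a_i<y_i$. They also force $b_1<a_1$ or $b_2<a_2$. Hence $x_1<y_1$ or $x_2<y_2$.

Conversely, start from a solution and treat the constraints in turn. By symmetry suppose $x_1<y_1$. Insert $r_1<b_1<a_1$ between $x_1$ and $y_1$, put $a_2$ at the front, and put $r_2<b_2$ at the end. This gives all the required inequalities, including $a_2<b_1<a_1<b_2$. Each element belongs to the set $Y$ of at most one gadget, so we can then insert the corresponding companion immediately after it. The other companions may go anywhere.
\end{proof}

Every element other than a companion has one port of level 2 and one of level 3. Regard the links as edges between elements. They form disjoint paths of the shapes $\tilde x\,x\,\tilde x'$ and $\tilde a\,a\,b\,\tilde b$, all ending in companions. Concatenate these into one path by adding links between their ends. Each added link forms a gadget of its own, which is always satisfied. Choose the new levels so that whenever an element has two ports, their levels have opposite parity.

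We now build the graph $G$. Give the $O(m)$ gadgets $\Gamma$ distinct words $w_\Gamma\in[\sigma]^\ell$, all ending in the letter 2, where $\ell=O(1+\log_\sigma m)$. Let $\theta_1,\dots,\theta_4$ be the words $11,21,12,22$, which are in co-lexicographic order.
\begin{itemize}
\item Create a source for each element, including the companions.
\item For each port $(x,j)$ of each gadget $\Gamma$, create a new directed path from $x$ spelling $\theta_jw_\Gamma$. Its last vertex is the \emph{tip} of the port.
\item For each link, create a sink with an edge labeled 1 from each of its two tips.
\end{itemize}
The underlying graph is a subdivision of the path of links, and it has $O(m\ell)$ vertices. The first letter of $\theta_j$ is 1 for odd $j$ and 2 for even $j$, so $G$ is deterministic. Theorem~\ref{t:path} follows from Lemmas~\ref{l:disj}, \ref{l:gadgets} and~\ref{l:pathgraph}.

\begin{lemma}\label{l:pathgraph}
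$G$ is a Wheeler graph iff all gadgets can be satisfied simultaneously.
\end{lemma}

\begin{proof}
Choose either tip as the parent of each sink. By Property~\ref{p:forest}, each ordering of the sources determines one proper ordering of $F$, and these are the only candidates for $G$.

Call a vertex a \emph{1-tail} if it has an outbound edge labeled 1. The sets $\In(v)$ with $\lambda(v)=1$ partition the 1-tails, and only the sinks have two in-neighbors. By Property~\ref{p:in}, a candidate is therefore proper for $G$ iff the two tips of each link are consecutive among the 1-tails.

A 1-tail that lies between two tips of $\Gamma$ has a string ending in $w_\Gamma$. This string cannot have length $\ell$, since $w_\Gamma$ precedes the strings of all tips of $\Gamma$. It cannot have length $\ell+1$, since the only edge leaving such a vertex has label 2. So the vertex is itself a tip of $\Gamma$. Finally, the tips of $\Gamma$ are sorted by level and then by source, exactly as its ports are.
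\end{proof}

\section{A Smaller Reduction for $d$-NFAs}\label{s:nfahard}

\begin{theorem}\label{t:nfahard}
Let $\sigma\ge2$ and $d\ge3$. Given a CNF formula with $N$ variables, $M$ literal occurrences and clauses of width at most $w$, where $w\ge2$, one can construct in polynomial time an acyclic $d$-NFA with
\[O\bigl(N^2/d+M(\log_\sigma M+\log w)\bigr)\]
vertices that is a Wheeler graph iff the formula is satisfiable.
\end{theorem}

We borrow three ingredients. Variables branch off a central path, as in~\cite{GT}. A not-all-equal constraint is represented by three siblings, as in~\cite{Has}. Betweenness is enforced by a path on five vertices, as in~\cite{Angelini}. The saving comes from letting the central path branch into a trie and copying each variable only to the places where it is used.

Assume that every variable occurs, and repeat the literal of any unit clause. For each clause take a balanced binary tree whose leaves are its literals. Call the internal nodes \emph{gates}. Give each gate $g$ a new variable $y_g$, except that all roots share one new variable $t$. Let $l_g$ and $l'_g$ be the literals or variables at the two children of $g$. We require
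\begin{equation}\label{e:gate}
y_g=l_g\quad\text{or}\quad y_g=l'_g\qquad\text{for every gate }g.
\end{equation}
This system has a solution with $t$ true iff the formula is satisfiable. Complementing all variables preserves solutions, so the condition on $t$ can be dropped.

The \emph{elements} are all the variables, a central element $o$, and two elements $a_g,b_g$ for each gate. Every element other than $o$ is \emph{born} at a word over $[\sigma]$, as follows.
\begin{itemize}
\item The original variables and $t$ are born at the words $1,11,\dots,1^h$, at most $d-1$ at each, where $h=\lceil(N+1)/(d-1)\rceil$.
\item Give the clauses distinct words $c$ of length $\lceil\log_\sigma M\rceil$. The root gate of a clause has \emph{address} $1^hc1$. If $g$ has address $\nu$, then its left and right children, when they are gates, have addresses $\nu211$ and $\nu221$, and their variables are born at $\nu$.
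\item If $g$ has address $\nu$, then $a_g$ and $b_g$ are born at $\nu11$.
\end{itemize}
For a gate $g$ with address $\nu$, attach to the three words $\nu1111$, $\nu1112$ and $\nu1121$ the conditions
\begin{equation}\label{e:three}
l_g\iff a_g<o,\qquad l'_g\iff o<b_g,\qquad \bar y_g\iff b_g<a_g .
\end{equation}
Call these words \emph{terminal}. Represent a condition $l\iff s<s'$ by the triple $(y,s,s')$ if $l$ is the variable $y$, and by $(y,s',s)$ if $l=\bar y$. The graph is as follows.
\begin{itemize}
\item Create $(o,\tau)$ for every prefix $\tau$ of a terminal word. For $x\ne o$, create $(x,\tau)$ if $x$ is born at a prefix of $\tau$, and $\tau$ is a prefix of a terminal word whose triple contains $x$.
\item Add an edge labeled $k$ from $(x,\tau)$ to $(x,\tau k)$ whenever both exist, and from $(o,\tau)$ to $(x,\tau k)$ if $x$ is born at $\tau k$.
\item For a terminal word $\tau$ with triple $(x_1,x_2,x_3)$, create two sinks. Add edges labeled 1 from $(x_1,\tau)$ and $(x_2,\tau)$ to the first, and from $(x_2,\tau)$ and $(x_3,\tau)$ to the second.
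\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:nfahard}]
At most $d-1$ elements are born at any word, so this is an acyclic $d$-NFA. There are $O(N^2/d+N)$ vertices $(x,\tau)$ with $|\tau|\le h$. Each of the $O(M)$ terminal words has $O(\log_\sigma M+\log w)$ longer prefixes, and accounts for at most four vertices at each of them. This gives the size bound.

Take $(x_2,\tau)$ as the parent of both sinks at $\tau$, and apply Property~\ref{p:forest}. All walks from the source to a given vertex spell the same string, so Axiom~(ii) holds for edges whose tails have different strings. It remains to check the four edges at each terminal word $\tau$. The two sinks can be ordered to satisfy the axiom iff $(x_2,\tau)$ lies between $(x_1,\tau)$ and $(x_3,\tau)$.

Call a variable $y$ born at $\beta$ true if $(y,\beta)<(o,\beta)$. The sibling orders can realize any truth assignment and, independently, any order of $a_g,b_g,o$ at the word where $a_g$ and $b_g$ are born. At a terminal word of $g$, the copies of $a_g,b_g,o$ inherit that order. If $y$ is the variable in the triple, these copies descend from $(o,\beta)$. So the copy of $y$ precedes them if $y$ is true and follows them otherwise. Thus each triple enforces exactly its condition in~\eqref{e:three}.

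The six orders of $a_g,b_g,o$ give the three comparisons in~\eqref{e:three} exactly the six non-constant patterns of truth values. Hence \eqref{e:three} can be satisfied iff $l_g,l'_g,\bar y_g$ are not all equal, which is~\eqref{e:gate}.
\end{proof}

\section{A Subexponential Time Algorithm}\label{s:alg}

\begin{theorem}\label{t:alg}
In time $2^{O(n\log\sigma/\log n)}$ and polynomial space, one can decide whether a graph is a Wheeler graph and, if so, find a proper ordering.
\end{theorem}

The algorithm is recursive. It guesses which vertices lie to the left and to the right of a chain of parents, and the problem then falls apart into independent pieces of half the size. The main point is that few guesses are needed once interchangeable parts of the graph are identified. Fix any parent function $p$, and let $q=\lceil\sqrt n\rceil$.

\subsection{Ordered Partitions}

A \emph{partition} will mean an ordered partition $\cP$ of $V$ into \emph{blocks}, refining the ordered partition by $\lambda$. An ordering \emph{extends} $\cP$ if it lists the blocks one after another in their given order. We call $\cP$ \emph{feasible} if it has a proper extension, and \emph{closed} if $p$ maps every block $B$ into a single block $B\up$, the \emph{parent} of $B$.

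We use a simple form of the refinement in~\cite{ADPP2,Becker}. The \emph{closure} of $\cP$ groups the vertices $v$ by the sequence of blocks containing $v,p(v),p^2(v),\dots$, and orders the groups lexicographically. It is closed, and by Property~\ref{p:mono} it has the same proper extensions as $\cP$. It is computed in at most $n$ rounds of splitting blocks according to the blocks of the parents.

Let $\cP$ be closed. A block is \emph{open} if it has at least two vertices. Join $B$ to $B\up$ whenever both are open. A \emph{piece} is the union of the blocks in a connected component of this graph. Every block has one parent, so a piece is of one of two kinds:
\begin{itemize}
\item a \emph{tree piece}, whose blocks form a rooted tree, the parent of the root being a singleton;
\item a \emph{cyclic piece}, whose blocks form one cycle with trees attached.
\end{itemize}
An open block of sources is a cycle of length one.

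A \emph{test} is a pair of edges $(u,v,k)$, $(u',v',k)$ with $u\ne u'$ and $v\ne v'$. An ordering \emph{passes} it if $u<u'\iff v<v'$. An extension of $\cP$ is proper iff it passes all tests. The test \emph{belongs} to a piece $U$ if $u,u'$ share a block of $U$ or $v,v'$ do.

\begin{lemma}\label{l:indep}
If $\cP$ is closed and feasible, then no test belongs to two pieces.
\end{lemma}

\begin{proof}
Suppose $u,u'\in A$ and $v,v'\in B$, with $v<v'$ in a proper extension. Property~\ref{p:in} gives $u\le p(v')$ and $p(v)\le u'$. Since $p(v),p(v')\in B\up$, it follows that $A=B\up$.
\end{proof}

When no test belongs to two pieces, define a \emph{solution} of $U$ to be an ordering of each block of $U$ such that all tests of $U$ are passed. In a proper extension, the orderings inside $U$ form a solution, and replacing them by any other solution keeps the extension proper.

\subsection{Two Ways to Refine a Piece}

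For a block $A$ and $k\in[\sigma]$, let $A_k=\{v:\lambda(v)=k,\ p(v)\in A\}$. Along with $\cP$ we maintain a small set $X$ of marked vertices.

\begin{definition}
The pair $(\cP,X)$ is \emph{tame} if $\cP$ is closed and, for every open block $A$ and every $k\in[\sigma]$, either $A_k$ is empty or a single block, or else $A\subseteq X$ and $A_k$ consists of singleton blocks.
\end{definition}

In particular, an open block has at most one open child of each label. The closure of the partition by $\lambda$ is tame with $X=\emptyset$.

\begin{definition}
A \emph{cut} of a piece $U$ is a coloring $\chi:U\to\{-1,0,1\}$ with the following properties. Vertices of color 0 are called \emph{pivots}.
\begin{itemize}
\item There are between $1$ and $2q+1$ pivots, at most one in each block.
\item If $v,p(v)\in U$ and $p(v)$ is not a pivot, then $\chi(v)=\chi(p(v))$.
\end{itemize}
The cut is \emph{feasible} if, in some proper extension of $\cP$, it is non-decreasing on each block of $U$.
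\end{definition}

We use two operations on a piece $U$. Each is followed by taking the closure.
\begin{itemize}
\item \textbf{Fix.} Choose blocks $B,B\up\subseteq U$ with $|B|+|B\up|\le q$. Split $B$ into singletons in some order, and add the vertices of $B\up$ to $X$.
\item \textbf{Split.} Choose a cut of $U$, and split each block of $U$ by color, in increasing order.
\end{itemize}

\begin{lemma}\label{l:tame}
Both operations preserve tameness and leave the blocks outside $U$ unchanged.
\end{lemma}

\begin{proof}
Take two vertices in a block outside $U$. Their iterates under $p$ stay outside $U$ as long as they are distinct, so the closure does not separate them.

Let $A'$ be a new open block, contained in the old block $A$, and suppose $A'_k\ne\emptyset$. If $A\subseteq X$ and $A_k$ consisted of singletons, the same holds for $A'$. This is also the outcome when $A_k$ is the block that is fixed. In the remaining case $A_k$ is one old block, and we claim that $A'_k$ is not divided before the closure. Indeed, if a cut divides $A_k$, then $A\subseteq U$, the block $A'$ has a single nonzero color, and $A'_k$ inherits that color. The parents of the vertices of $A'_k$ all lie in $A'$, so the closure does not divide $A'_k$ either.
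\end{proof}

A \emph{symmetry} is a permutation $\varphi$ of $V$ that preserves every block and commutes with $p$. If $\chi$ is a cut, then so is $\chi\circ\varphi$, and $\varphi$ maps the result of splitting by $\chi\circ\varphi$ onto the result of splitting by $\chi$. The two results therefore have pieces of the same sizes and kinds. A symmetry need not be an automorphism of $G$.

\begin{lemma}\label{l:cuts}
Let $(\cP,X)$ be tame with $|X|\le3q\log n$, and let $U$ be a piece with at most $m$ vertices. In time $2^{O(m\log\sigma/\log n+n^{4/5})}$ and polynomial space one can enumerate a list of cuts of $U$ such that, for every feasible cut $\chi$, the list contains a feasible cut $\chi\circ\varphi$ for some symmetry $\varphi$.
\end{lemma}

The proof is in Appendix~\ref{a:cuts}. It shows that a cut is determined by the colors of certain connected subgraphs near the pivots. Few of these are large. The small ones fall into few types, and it is enough to know how many of each type receive each color.

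\subsection{Halving a Piece}

Let $U$ be a piece with $m$ vertices. While refining $U$, call a piece inside it \emph{large} if it has more than $m/2$ vertices. There is at most one large piece. A \emph{round} is a sequence of at most three operations, each applied to the current large piece, after which no large piece remains. The cuts used in a round must come from the lists of Lemma~\ref{l:cuts}.

\begin{lemma}\label{l:round}
If $\cP$ is feasible, then some round ends in a feasible partition.
\end{lemma}

\begin{proof}
We take three steps, stopping as soon as no large piece remains. In each step, $U'$ is the current large piece and $<$ is a proper extension of the current partition. Blocks are fixed in the order $<$. By Lemma~\ref{l:cuts}, to justify a split it suffices to exhibit any feasible cut that produces pieces of the required sizes and kinds. Note that $2q$ distinct blocks in a chain of parents contain $q$ disjoint pairs $B,B\up$. One pair has total size at most $n/q\le q$, so its block $B$ can be fixed.

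\smallskip\noindent\textbf{Step 1: make the large piece a tree piece.}
Suppose $U'$ is cyclic, with $L$ blocks on its cycle. If $L>2q$, fix one of them. Every new piece inside $U'$ is then a tree piece, since a cycle of new open blocks would have to pass through the fixed block.

Suppose $L\le2q$, and let $B_0$ be a block on the cycle. By Property~\ref{p:mono}, $p^L$ is a non-decreasing map from $B_0$ to itself, so its periodic points are fixed points. Hence every cycle of $p$ in $U'$ meets each of the $L$ blocks exactly once. List these cycles as $Z_1,Z_2,\dots$ in the order of their vertices in $B_0$. Let $U_i$ be the set of vertices of $U'$ whose iterates reach $Z_i$. Choose $j$ so that $U_{<j}=\bigcup_{i<j}U_i$ and $U_{>j}=\bigcup_{i>j}U_i$ each have at most $m/2$ vertices.

Take $Z_j$ as the set of pivots. In each block on the cycle, give color $-1$ to the vertices before the pivot and color $1$ to those after it. Every other vertex takes the color of its parent, or color $1$ if its parent is a pivot. Property~\ref{p:mono} shows that the inheritance rule for cuts also holds on the cycle. By induction on the distance from the cycle, it also shows that the coloring is non-decreasing on every block. So this is a feasible cut. All of $U_{<j}$ has color $-1$, and all of $U_{>j}$ has color $1$.

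After the split the pivots are singletons, so $U_j$ is a union of blocks. Each new piece inside $U'$ thus lies in $U_{<j}$, in $U_{>j}$, or in $U_j\setminus Z_j$. In the last case it is a tree piece.

\smallskip\noindent\textbf{Step 2: shorten the heavy path.}
Now $U'$ is a tree piece. Call a block \emph{heavy} if the blocks in its subtree contain more than $m/2$ vertices. The heavy blocks form a path from the root. If there are more than $2q$ of them, fix a block $B$ among the lowest $2q$. Fewer than $m/2$ vertices of $U'$ lie outside the subtree of $B$, so a new large piece lies strictly below $B$. It is a tree piece, and its heavy blocks lie in distinct old heavy blocks below $B$. There are thus at most $2q$ of them.

\smallskip\noindent\textbf{Step 3: split at the median.}
The function $p$ defines a forest on $U'$, whose roots are the vertices of the root block. Traverse it in preorder, visiting the roots, and the children of each vertex, in the order $<$. By Property~\ref{p:mono}, the preorder agrees with $<$ on each block. Let $z$ be the $\lceil|U'|/2\rceil$-th vertex visited. At most $m/2$ vertices precede $z$ and at most $m/2$ follow it. Let $y$ be the highest ancestor of $z$, possibly $z$ itself, with at most $m/2$ proper descendants.

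Take $y$ and its ancestors as pivots. The proper ancestors lie in heavy blocks, so there are at most $2q+1$ pivots. Give every other vertex color $-1$ if it precedes $y$ in preorder, and color $1$ otherwise. The subtree of a non-pivot is an interval of the preorder that avoids $y$, so this is a cut. A vertex that follows the pivot of its own block follows the entire subtree of that pivot, so the cut is feasible.

After the split $y$ is a singleton, so its proper descendants form a union of blocks. Each new piece inside $U'$ therefore lies before $y$, among the proper descendants of $y$, or after the subtree of $y$. Each of these sets has at most $m/2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
The procedure $\textsc{Solve}(\cP,X,U)$ fails at once if some test belongs to two pieces. Otherwise it enumerates all rounds on $U$. For each round it calls itself on every resulting piece inside $U$. If all these calls succeed and their outputs combine to a solution of $U$, it returns that solution. It fails if no round yields one.

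Any output is a solution. Suppose $\cP$ is feasible. By Lemma~\ref{l:round}, some round ends in a feasible partition. By induction on the piece size, all calls for that round succeed, and by Lemma~\ref{l:indep} their outputs are part of one proper ordering. So \textsc{Solve} succeeds. To recognize $G$, start with the closure of the partition by $\lambda$, solve each piece, and check the combined ordering.

The recursion has depth at most $\log n$, and each round marks at most $3q$ vertices. Together with Lemma~\ref{l:tame}, this shows that Lemma~\ref{l:cuts} always applies. There are at most $n\cdot q!$ ways to fix a block. Hence the time $T(m)$ spent on a piece with at most $m$ vertices satisfies
\[T(m)\le 2^{O(m\log\sigma/\log n+n^{4/5})}\bigl(1+T(m/2)\bigr).\]
Summing the exponents gives $\log T(n)=O(n\log\sigma/\log n+n^{4/5}\log n)=O(n\log\sigma/\log n)$. Rounds are generated one at a time, so the space is polynomial.
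\end{proof}

By trying all subsets of edges, we also find a largest Wheeler subgraph in time $2^{e+O(n\log\sigma/\log n)}$. This solves the two optimization problems of~\cite{GT}.

\section{A Faster Algorithm for $d$-NFAs}\label{s:nfaalg}

\begin{theorem}\label{t:nfaalg}
Wheeler Graph Recognition on $d$-NFAs can be solved in time $2^{2\sqrt{dn}+d}\,n^{O(1)}=2^{O(\sqrt{dn})}$, for any alphabet.
\end{theorem}

Choose $p$ so that $F$ is a spanning tree. If two vertices with the same label have two common in-neighbors, we reject by Property~\ref{p:in}. Otherwise the axioms can be checked one vertex at a time.

\begin{lemma}\label{l:local}
A proper ordering of $F$ is proper for $G$ iff the following hold at every vertex $x$.
\begin{itemize}
\item[(a)] If $x\in\In(v')$, $v\ne v'$ and $\lambda(v)=\lambda(v')$, then $\In(v)\setminus\{x\}$ lies entirely on one side of $x$.
\item[(b)] If $v<v'$ belong to a sibling set with parent $x$, then $\max\In(v)\le x\le\min\In(v')$.
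\end{itemize}
\end{lemma}

\begin{proof}
Necessity follows from Property~\ref{p:in}. For sufficiency, let $v<v'$ have the same label, and take $u\in\In(v)$ and $u'\in\In(v')$. We have $p(v)\le p(v')$. It follows that $u\le p(v')$ and $p(v)\le u'$: use (b) if the parents are equal, and (a) at each parent otherwise. Suppose $u'<u$. Then (a) at $u'$ forces $p(v)=u'$, and (a) at $u$ forces $p(v')=u$. So $u$ and $u'$ are common in-neighbors of $v$ and $v'$, which was excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nfaalg}]
A \emph{state} is a pair $(x,L)$, where $L$ is the set of vertices before $x$ in some proper ordering of $F$. Let $v$ be a child of $x$ with label $k$, and let $S$ be the set of its siblings that precede it. The set of vertices before $v$ is then
\[L_{k,S}=\{w:\lambda(w)<k\}\cup\{w:\lambda(w)=k,\ p(w)\in L\}\cup S.\]
Call $(x,L)$ \emph{good} if (a) holds at $x$, and each sibling set with parent $x$ can be ordered so that (b) holds and all resulting states $(v,L_{k,S})$ are good. The comparisons with $x$ in (a) and (b) are read from $L$. By Property~\ref{p:forest} and Lemma~\ref{l:local}, $G$ is a Wheeler graph iff the source with $L=\emptyset$ is good.

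We evaluate this recursion with memoization. Whether $v$ may be appended after a set $S$ of siblings does not depend on the order within $S$. So each sibling set is handled by dynamic programming over its at most $2^d$ subsets, as in~\cite{HK}.

It remains to count the states for a fixed $x$. The comparison of $x$ with a vertex $w\ne x$ is forced unless they have the same string. In that case consider the first distinct vertices $x'$ and $w'$ on their paths. These are siblings, and their order decides the comparison. Call such a vertex $w'$ \emph{relevant}. Then $L$ is determined by one bit for each relevant vertex.

The subtrees of the relevant vertices are disjoint. A relevant vertex that is $j\ge0$ levels above $x$ has at least $j+1$ vertices in its subtree, and there are fewer than $d$ relevant vertices for each $j$. Hence at most $\sqrt{dn}$ of them have $j+1\le\sqrt{n/d}$, and at most $\sqrt{dn}$ have $j+1>\sqrt{n/d}$. There are therefore at most $n\,2^{2\sqrt{dn}}$ states in all.
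\end{proof}

\section{Comparing the Algorithms with the Reductions}\label{s:compare}

\begin{corollary}\label{c:match}
Let $2\le\sigma\le n$ and $3\le d\le n$. Put
\[\mu=\frac{n\log\sigma}{\log n}\ \text{ for general graphs},\qquad
\mu=\min\Bigl\{\sqrt{dn},\ \frac{n\log\sigma}{\log n}\Bigr\}\ \text{ for $d$-NFAs}.\]
In both cases, recognition on $n$ vertices can be solved in time $2^{O(\mu)}$. Conversely, for an absolute constant $c>0$, every 3-SAT formula with at most $c\mu$ clauses reduces in polynomial time to an instance with at most $n$ vertices. In the first case this instance is a deterministic oriented path.
\end{corollary}

\begin{proof}
The running times are Theorems~\ref{t:alg} and~\ref{t:nfaalg}. For $c\le1$ and $m\le c\mu$ we have $m(1+\log_\sigma m)\le2cn$. In the second case we also have $m^2/d\le c^2n$. Apply Theorems~\ref{t:path} and~\ref{t:nfahard}.
\end{proof}

Thus any improvement of our exponents transfers to satisfiability. For $\sigma=2$, the two reductions give the following.
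\begin{itemize}
\item Time $2^{O(n^{1-\varepsilon})}$ on oriented paths, or $2^{O(n^{1/2-\varepsilon})}$ on 3-NFAs, with $\varepsilon>0$, would solve 3-SAT in time $2^{O(m^{1-\delta})}$ for some $\delta>0$. For general graphs, the quadratic reductions of~\cite{GT,Has} give this conclusion only from time $2^{O(n^{1/2-\varepsilon})}$.
\item Time $2^{o(\sqrt n)}$ on 3-NFAs would solve CNF-SAT in time $2^{o(N)}$ for formulas with $N$ variables, up to $N^2/\log N$ literal occurrences, and clauses of unbounded width.
\item Time $2^{o(n/\log n)}$ on oriented paths would solve 3-SAT in time $2^{o(m)}$.
\end{itemize}
The last implication would traditionally be stated as optimality under the Exponential Time Hypothesis. Recent preprints announce refutations of that hypothesis~\cite{Ant,MP,OAI}. We neither assume the hypothesis nor use those preprints, and we do not claim that a further slowly growing saving in the exponent is impossible.

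\section{Open Problems}

\begin{itemize}
\item Does a $2^{o(m)}$ time algorithm for 3-SAT yield time $2^{o(\mu)}$ in Corollary~\ref{c:match}?
\item Can a largest Wheeler subgraph be found in time $2^{O(n)}$ for every alphabet?
\item Is recognition on oriented trees fixed parameter tractable in the number of sources?
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{l:cuts}}\label{a:cuts}

Grouping small components by type to save a logarithm in the exponent is an idea used for graph embedding problems by Bodlaender, Nederlof and van der Zanden~\cite{BNZ}. Our types do not record all edges of a component, which is why the bound does not depend on $e$.

Let $s=\lfloor(\log_\sigma n)/128\rfloor$. If $s=0$, then $m=O(m\log\sigma/\log n)$, and we try all colorings of $U$, of which there are at most $3^m$. So assume $s\ge1$. Then
\[\sigma^{32s}\le n^{1/4}\qquad\text{and}\qquad 1/s=O(\log\sigma/\log n).\]
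Let $\chi$ be a feasible cut, witnessed by the proper extension $\pi$. We write $\pi(v)\in[n]$ for the position of $v$. For a non-source $v$ let
\[I(v)=[\min\pi(\In(v)),\ \max\pi(\In(v))].\]
We give a description of $O(m/s+n^{3/4}\log^2n)$ bits from which a feasible cut $\chi\circ\varphi$ can be computed in time $n^{O(s)}$ and polynomial space. The lemma follows by running the decoder on all bit strings of this length and discarding any output that is not a cut.

\subsection{Hubs and Fragments}

Split the blocks of $U$ by color, without taking the closure, and leave the other blocks as they are. A \emph{hub} is a vertex of $G$ that is first or last, under $\pi$, in one of the resulting sets. Pivots and vertices of singleton blocks are hubs. In what follows, ``block'' always means a block of $\cP$. Each block contains at most five hubs.

\begin{claim}\label{c:edge}
Let $u\in\In(v)$, where $v$ is a non-hub in the block $B$. Then $u\in B\up$. If $u$ is also a non-hub and one of $u,v$ lies in $U$, then both do, and $\chi(u)=\chi(v)$.
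\end{claim}

\begin{proof}
There are vertices $v_1<v<v_2$ in $B$, which can be taken of the same color as $v$ if $B\subseteq U$. Property~\ref{p:in} gives $p(v_1)\le u\le p(v_2)$, so $u\in B\up$. If $u$ is a non-hub, then $B$ and $B\up$ are both open and lie in the same piece. When this piece is $U$, the colors of $p(v_1)$ and $p(v_2)$ belong to $\{\chi(v),0\}$. By monotonicity so does $\chi(u)$, and $u$ is not a pivot.
\end{proof}

\begin{claim}\label{c:few}
If $A$ is an open block not contained in $X$, then at most $7\sigma$ hubs have an in-neighbor in $A$.
\end{claim}

\begin{proof}
Consider the out-neighbors of $A$ with label $k$. By Property~\ref{p:in}, only the first can have its parent before $A$, and only the last can have its parent after $A$. The others lie in $A_k$, which by tameness contains at most five hubs.
\end{proof}

If the parent of a pivot lies in $U$, then it is a pivot. So the root block of $U$, or every block on its cycle, contains a pivot. Define the \emph{depth} of a block of $U$, and of its vertices, as the number of parent steps needed to reach a block with a pivot. The depths of a block and of its parent in $U$ differ by at most one. Vertices of depth at least two inherit the colors of their parents.

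Let $W$ be the union of the blocks of depth at most $s+1$. By tameness, the number $b$ of these blocks satisfies
\[b\le(2q+1)\sigma^{s+2}\le(2q+1)\sigma^{3s}.\]
Let $H$ be the set of hubs that lie in a block of $W$, lie in the parent of such a block, or have an in-neighbor in $W\setminus X$. By Claim~\ref{c:few}, $|H|\le(10+7\sigma)b=O(n^{3/4})$.

A \emph{fragment} is a weakly connected component of $G[W\setminus H]$ that contains a vertex of depth at most one. By Claim~\ref{c:edge}, each fragment has a single color. A fragment is \emph{light} if it has at most $s$ vertices and is disjoint from $X\cup p(H)$. At most $m/s+|X|+|H|$ fragments are not light.

Every neighbor of a light fragment, outside the fragment itself, belongs to $H$. Indeed, by Claim~\ref{c:edge} the vertices of the fragment have depth at most $s$. A non-hub neighbor therefore lies in $W$, and so in the fragment. A hub in-neighbor lies in the parent of a block of $W$, and a hub out-neighbor has an in-neighbor in $W\setminus X$.

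\subsection{Types}

For a vertex $v$ of a light fragment, let $J(v)$ be the intersection of the intervals $I(h)$ over all out-neighbors $h\in H$ of $v$. If there are none, let $J(v)=[1,n]$. Note that $\pi(v)\in J(v)$.

A \emph{layout} of a light fragment $K$ is an ordering of $K\cup H$ that respects the order of the blocks and agrees with $\pi$ on $H$. There are at most $n^s$ layouts. Given a layout, list $K$ in order as $v_1,\dots,v_r$. The \emph{type} of the layout records the following for each $i$:
\begin{enumerate}
\item the block of $v_i$;
\item the number of vertices of $H$ before $v_i$;
\item the interval $J(v_i)$;
\item if $v_i$ is not a source, its first in-neighbor, its parent and its last in-neighbor in the layout. Here a vertex of $H$ is recorded by its name, and $v_j$ by its index $j$.
\end{enumerate}
A type can be written with $O(s\log n)=O(\log^2n)$ bits.

\begin{claim}\label{c:types}
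The layouts that $\pi$ induces on the light fragments have $O(n^{3/4})$ different types.
\end{claim}

\begin{proof}
Fix the size $r\le s$ of the fragment $K$. We count the possibilities for each item, given the earlier ones.

Traverse a spanning tree of $K$ by a walk with fewer than $2r$ steps. By Claim~\ref{c:edge} and tameness, each step moves to the parent block or to one of at most $\sigma$ open child blocks. The starting block, these moves, and the set of steps that reach a new vertex determine the multiset of blocks, and hence Item~1. This gives at most $b\,(4(\sigma+1)^2)^r\le b\,(9\sigma^2)^r$ possibilities.

Item~2 has at most $6^r$ possibilities, since a block contains at most five hubs. Item~3 has at most $(7\sigma+1)^{2r}\le(64\sigma^2)^r$ possibilities by Claim~\ref{c:few}.

By Claim~\ref{c:edge}, the vertices recorded in Item~4 belong to the set $Q$ consisting of $K$ and the hubs in the parents of its blocks. We have $|Q|\le6r$, and Items~1 and~2 determine the order of the names and indices in $Q$. For each non-source $v_i$ in turn, list its three recorded vertices, each paired with $\lambda(v_i)$. By Property~\ref{p:in}, this sequence is non-decreasing in the lexicographic order on $[\sigma]\times Q$. Its length is known and is at most $3r$. So the number of possibilities is at most
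\[\binom{6\sigma r+3r}{3r}\le\bigl(3(2\sigma+1)\bigr)^{3r}\le(512\sigma^3)^r.\]

The product of the four bounds is at most $b\,(2^{21}\sigma^7)^r\le b\,\sigma^{28r}$. Summing over $r\le s$ gives at most $b\,\sigma^{29s}\le(2q+1)\sigma^{32s}=O(n^{3/4})$.
\end{proof}

\subsection{Encoding and Decoding a Cut}

The description has three parts.
\begin{itemize}
\item The set $H$ and, for each $h\in H$, the values $\pi(h)$, $I(h)$ and $\chi(h)$ where they are defined. This determines the pivots, the set $W$, the fragments, which fragments are light, and the layouts and types of the light fragments.
\item The color of each fragment that is not light, using one bit per fragment.
\item For each pair of a type and a color that occurs under $\pi$ and $\chi$, that pair and the number of light fragments having it.
\end{itemize}
By Claim~\ref{c:types}, the total length is $O(m/s+n^{3/4}\log^2n)$.

The decoder creates the stated number of \emph{slots} for each pair of a type and a color. It joins a light fragment to a slot if some layout of the fragment has the type of the slot. It then finds a perfect matching, and gives each light fragment the color of its slot. All vertices of depth at most one now have colors, and the decoder passes these down from parents to the deeper vertices of $U$. This takes time $n^{O(s)}$ and polynomial space.

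Suppose the description is the correct one. The slots can then be identified with the light fragments themselves, with their layouts under $\pi$ and their colors under $\chi$. So a perfect matching exists. We show that \emph{every} perfect matching yields a cut of the required form.

If $K'$ is matched to the slot of $K$, choose a layout $v'_1,\dots,v'_r$ of $K'$ with the same type as the layout $v_1,\dots,v_r$ of $K$ under $\pi$. Put $\varphi(v'_i)=v_i$, and let $\varphi$ fix every vertex outside the light fragments. By Item~1, $\varphi$ is a permutation that preserves blocks. By Item~2, it is an order isomorphism between the two layouts.

The permutation $\varphi$ commutes with $p$. On light fragments this follows from Item~4, and is trivial for sources. If $v$ lies outside the light fragments, then so does $p(v)$. Otherwise $v$ would be a neighbor of a light fragment, so $v\in H$, whereas light fragments avoid $p(H)$. Thus $\varphi$ is a symmetry. The cut $\chi\circ\varphi$ has the same pivots as $\chi$. It agrees with the output of the decoder at depth at most one, and hence everywhere.

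It remains to show that $\chi\circ\varphi$ is feasible. The ordering $\pi'=\pi\circ\varphi$ extends $\cP$, and under $\pi'$ the cut $\chi\circ\varphi$ is non-decreasing on each block. We claim that every non-source $v$ satisfies
\begin{equation}\label{e:shrink}
\pi'(\In(v))\subseteq I(\varphi(v)).
\end{equation}
If $v$ lies in a light fragment, this follows from Item~4 and the order isomorphism. Otherwise $\varphi(v)=v$. Take $u\in\In(v)$. If $u$ lies outside the light fragments, then $\pi'(u)=\pi(u)\in I(v)$. If $u$ lies in a light fragment, then $v\in H$, and Item~3 gives
\[\pi'(u)=\pi(\varphi(u))\in J(\varphi(u))=J(u)\subseteq I(v).\]
This proves~\eqref{e:shrink}.

Finally, let $v$ and $v'$ have the same nonzero label, with $\pi'(v)<\pi'(v')$. Since $\pi$ is proper, $\max I(\varphi(v))\le\min I(\varphi(v'))$. By~\eqref{e:shrink}, $\max\pi'(\In(v))\le\min\pi'(\In(v'))$. So $\pi'$ is proper by Property~\ref{p:in}, and $\chi\circ\varphi$ is feasible. \qed

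\end{document}
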